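\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Finite presentations for local Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

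\begin{abstract}
We consider Lie superalgebras that are finitely generated modules over a finitely generated commutative $\C$-algebra and whose bracket is a bidifferential operator. Under a perfectness condition, we prove that the universal central extension is finitely presented. This covers current superalgebras and their twisted forms, Lie algebroids without fixed points, and superconformal algebras with coefficients in a differential algebra. In particular, the Lie algebra of vector fields on a smooth affine variety is finitely presented. We also show, without using any classification of these algebras, that every superconformal algebra is finitely presented and of type $FP_\infty$.
\end{abstract}

\subjclass[2020]{17B65, 17B66, 17B68, 17B01.}
\keywords{Lie superalgebra, finite presentation, universal central extension, superconformal algebra, vector field, current algebra.}

\maketitle
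\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Local Lie algebras, in the sense of Kirillov \cite{Kir76}, are spaces of sections equipped with a bracket that is a differential operator in each argument. In the algebraic setting, and allowing a $\Z_2$-grading, they include current and toroidal algebras, Lie algebras of vector fields on affine varieties, and the Virasoro, Neveu--Schwarz and Cheng--Kac algebras. Unlike Kac--Moody algebras, they are not defined by generators and relations, and it is a basic problem to decide whether finitely many of each suffice. There is one evident obstruction: a finitely presented Lie superalgebra has finite-dimensional second homology. This fails already for $\fsl_2\otimes\C[x,y]$, by \cite{Kas84}. So the problem is properly one about the universal central extension.

Positive answers have been obtained family by family. Finite presentations of the Witt algebra and of the Virasoro and $N=1$ super-Virasoro algebras appear in \cite{Ste75,FNZ88}, and defining relations for polynomial vector fields on affine space appear in \cite{LP97}. For a finitely presented associative algebra $A$, the universal central extension of $\fsl_n(A)$, $n\ge3$, is finitely presented by \cite{ZZ18}, and the case $n=2$ is studied in \cite{Zha}. These results parallel the theorem of Rehmann and Soul\'e on Steinberg groups \cite{RS76}. All of them rely on a grading or a root system. Superconformal algebras with coefficients in an arbitrary ring, and their universal central extensions, were recently studied in \cite{MZZ26}. We know of no finite presentation theorem for these algebras, or for vector fields on a general smooth affine variety.

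In this paper, we solve the problem for all local Lie superalgebras that are \emph{differentially perfect} (Definition~\ref{def:perfect}): their universal central extensions are finitely presented (Theorem~\ref{thm:main}). No grading is required. The hypothesis holds for perfect Lie superalgebras that are finite over a finitely generated commutative algebra (Theorem~\ref{thm:linear}) and for Lie algebroids without fixed points (Theorem~\ref{thm:algebroid}). It also holds for the Lie superalgebra attached to a finite simple Lie conformal superalgebra and a finitely generated algebra with a nowhere vanishing derivation (Theorem~\ref{thm:conformal}). We deduce that the Lie algebra of vector fields on a smooth affine variety is itself finitely presented (Corollary~\ref{cor:vect}).

We then turn to superconformal algebras as defined abstractly by Kac and van de Leur \cite{KvdL89}. Here we prove finite presentability, and the stronger homological property $FP_\infty$, directly from the axioms (Theorem~\ref{thm:super}). This last argument is short, and rests on theorems of Mathieu \cite{Mat92} and of Feigin, Kanel-Belov and Khoroshkin \cite{FKK22}.

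The main theorem is proved by extending, one degree at a time, a homomorphism that is defined only in low degree. The key point is that the Jacobi identity forces the bracket of the target to be local, even slightly beyond the degrees where the homomorphism is defined. The computation resembles Dong's lemma in the theory of vertex algebras (see \cite{Kac98}). Locality lets us redistribute degree among the arguments of any identity, and so reduce it to a case in which every inner bracket is already known.

Some natural questions are not answered here.
\begin{enumerate}
\item Our hypothesis fails for the Poisson algebra of a symplectic affine space, where every bracket is a divergence. We do not treat Hamiltonian or divergence-free vector fields.
\item Outside Section~\ref{sec:super}, we say nothing about the properties $FP_k$ for $k\ge3$.
\item Our presentations are far from minimal. It would be interesting to find small ones for vector fields on a given variety.
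\end{enumerate}

\section{Preliminaries}

In this section, we recall some facts about central extensions and set up the filtrations used in the proof of the main theorem. The ground field is $\C$, and unadorned tensor products are taken over $\C$. Formulas involving the parity $|u|$ refer to homogeneous elements.

\subsection{Presentations and central extensions}

A Lie superalgebra $\g$ is \emph{finitely presented} if it is the quotient of a finitely generated free Lie superalgebra by a finitely generated ideal. If $\g$ is perfect, then it has a universal central extension $\hat\g$, with kernel $H_2(\g)$. Moreover, $\hat\g$ is also the universal central extension of every perfect central extension of $\g$ (see \cite{Neh03}).

\begin{lemma}\label{lem:uce}
Let $\g$ be a perfect Lie superalgebra, with center $Z(\g)$.
\begin{enumerate}
\item The center of $\g/Z(\g)$ is zero.
\item If some perfect central extension of $\g$ is finitely presented, then so is $\hat\g$.
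\item If $\hat\g$ is finitely presented, then $\g$ is finitely presented if and only if $\dim H_2(\g)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $[z,\g]\subseteq Z(\g)$, then $z$ commutes with $[\g,\g]=\g$. This proves (1).

Given a finite presentation $\mathfrak F/\mathfrak R$, Hopf's formula embeds $H_2(\mathfrak F/\mathfrak R)$ in the finite-dimensional space $\mathfrak R/[\mathfrak F,\mathfrak R]$. A central extension of $\mathfrak F/\mathfrak R$ with finite-dimensional kernel is finitely presented: adjoin a basis of the kernel as central generators and lift the relations. Parts (2) and (3) follow.
\end{proof}

\subsection{Local Lie superalgebras}

Let $A$ be a finitely generated commutative unital $\C$-algebra. A linear map $D$ between $A$-modules is a \emph{differential operator of order less than $m$} if $[\dotsb[[D,a_1],a_2],\dotsc,a_m]=0$ for all $a_1,\dotsc,a_m\in A$.

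\begin{defn}[Local Lie superalgebra]
A Lie superalgebra $\g$ is \emph{local over $A$} if $\g_{\bar0}$ and $\g_{\bar1}$ are finitely generated $A$-modules and there is an $m$ such that $\ad u$ is a differential operator of order less than $m$ for all $u\in\g$.
\end{defn}

\begin{defn}[Differentially perfect]\label{def:perfect}
Let $\g$ be local over $A$. Call a linear map $A\to\g$ \emph{inner} if it has the form
\[
a\mapsto\sum_k[g_k,D_k(a)]
\]
for finitely many $g_k\in\g$ and differential operators $D_k\colon A\to\g$. Let $\g^\dagger$ be the set of $v\in\g$ for which $a\mapsto av$ is inner. We say that $\g$ is \emph{differentially perfect} if $\g^\dagger=\g$.
\end{defn}

Inner maps form a vector space that is closed under precomposition with differential operators $A\to A$. In particular, $\g^\dagger$ is an $A$-submodule of $\g$. Setting $a=1$ shows that a differentially perfect Lie superalgebra is perfect.

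\subsection{Filtrations and local maps}\label{subsec:filt}

Until the end of Section~\ref{sec:main}, we assume that
\begin{center}
$\g$ is local over $A$ and differentially perfect.
\end{center}
Choose a surjection $P=\C[x_1,\dotsc,x_n]\to A$, with $n\ge1$, and view $\g$ as a $P$-module. Let $P_{\le a}$ be the space of polynomials of degree at most $a$. Choose homogeneous module generators $v_1,\dotsc,v_r$ of $\g$, and write
\begin{equation}\label{eq:perfect}
pv_j=\sum_k[g_{jk},D_{jk}(p)],\qquad p\in P,
\end{equation}
where the $D_{jk}\colon P\to\g$ are differential operators.

On a tensor product of $P$-modules, let $x_s^{(i)}$ denote multiplication by $x_s$ in the $i$-th factor. Put $\delta_s^{ij}=x_s^{(i)}-x_s^{(j)}$ and $\delta_s=\delta_s^{12}$. Let $\beta\colon\g\otimes\g\to\g$ be the bracket. We fix $m\ge1$ such that all the $\ad u$ and $D_{jk}$ have order less than $m$ and
\begin{equation}\label{eq:bracket-local}
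\beta\circ\delta_s^m=0\qquad\text{for all } s.
\end{equation}
To see that \eqref{eq:bracket-local} can be arranged, note that multiplication by $x_s$ on the output and on the two inputs gives three commuting operators on $\Hom(\g\otimes\g,\g)$. The difference between the first operator and either of the others acts nilpotently on $\beta$. Hence so does the difference between the last two.

We call a filtration of a $P$-module $M$ \emph{$c$-generated} if $F_aM=\sum_iP_{\le a-d_i}w_i$ for finitely many generators $w_i$ of $M$ and integers $0\le d_i\le c$. For real $a$, we put $F_aM=F_{\lfloor a\rfloor}M$. Let $\ff$ be the free $P$-module on $v_1,\dotsc,v_r$, and let $\fr$ be the kernel of $\ff\to\g$. Given $e\ge0$, set
\[
F_a\ff=\bigoplus_jP_{\le a-e}v_j,\qquad F_a\fr=\fr\cap F_a\ff,
\]
and let $F_a=F_a\g$ be the image of $F_a\ff$. Each $F_a$ is finite dimensional.

\begin{lemma}\label{lem:filt}
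There are integers $c\ge e\ge0$ such that, for all $a,b\ge0$,
\begin{enumerate}
\item $[F_a,F_b]\subseteq F_{a+b}$,
\item $g_{jk}\in F_c$ and $D_{jk}(P_{\le a})\subseteq F_{a+c}$,
\item the filtrations of $\g$, $\ff$ and $\fr$ are $c$-generated.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ has order less than $m$, then $D(x_s^mw)$ is a linear combination of the $x_s^iD(x_s^{m-i}w)$ with $1\le i\le m$. Hence $D(x^\alpha w)$ is a linear combination of elements $x^{\alpha-\gamma}D(x^\gamma w)$ with $\gamma_s<m$ for all $s$.

Apply this in both arguments of the bracket, and choose $e$ so that the finitely many elements $[x^\gamma v_i,x^{\gamma'}v_j]$ that occur lie in $\sum_lP_{\le e}v_l$. This gives (1). Applying it to the $D_{jk}$ gives (2) for large $c$. Finally, $\gr\fr$ is a finitely generated $P$-module by the Hilbert basis theorem, and lifting homogeneous generators gives (3) for large $c$.
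\end{proof}

We fix $e$ and $c$ as in Lemma~\ref{lem:filt}, and put
\[
\kappa=5nm+c,\qquad c_0=2c+2\kappa.
\]
For modules $M_1,\dotsc,M_k$ with $c$-generated filtrations and $T\ge0$, define
\[
(M_1\otimes\dotsb\otimes M_k)_T=\sum_{a_1+\dotsb+a_k\le T}F_{a_1}M_1\otimes\dotsb\otimes F_{a_k}M_k.
\]

\begin{defn}[Local maps and balanced tensors]
A linear map $\varphi$ on $(M_1\otimes\dotsb\otimes M_k)_T$ is \emph{$\ell$-local} if it vanishes on $(\delta_s^{ij})^\ell(M_1\otimes\dotsb\otimes M_k)_{T-\ell}$ for all $s,i,j$. A tensor $u_1\otimes\dotsb\otimes u_k$ is \emph{balanced} (for $T$) if $u_i\in F_{a_i}M_i$, where $\sum_ia_i\le T$ and $a_i\le T/k+\kappa$ for all $i$.
\end{defn}

An $\ell$-local map is $\ell'$-local for all $\ell'\ge\ell$.

\begin{lemma}\label{lem:balance}
Suppose $1\le\ell\le5m$. An $\ell$-local map that vanishes on all balanced tensors is zero.
\end{lemma}

\begin{proof}
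The domain is spanned by tensors $\zeta$ whose $i$-th factor is a monomial times one of the distinguished generators of $M_i$. Let $a_i$ be the degree of this monomial plus the integer attached to the generator, so that $\sum_ia_i\le T$. If $a_i-a_j\le n\ell+c$ for all $i,j$, then $\zeta$ is balanced.

Otherwise, choose $i,j$ with $a_i-a_j>n\ell+c$. The $i$-th monomial has degree greater than $n\ell$, so it is divisible by some $x_s^\ell$. Write $\zeta=(x_s^{(i)})^\ell\eta$. Then $\zeta-(\delta_s^{ij})^\ell\eta$ is a linear combination of tensors of the same kind, in which $(a_i,a_j)$ is replaced by $(a_i-t,a_j+t)$ with $1\le t\le\ell$. Each such replacement lowers $\sum_ia_i^2$, and the result follows by induction.
\end{proof}

\begin{cor}\label{cor:gen}
For all $a\ge0$, we have
\begin{equation}\label{eq:surj}
F_a\subseteq\beta\big((\g\otimes\g)_{a+2c}\big)\subseteq[F_b,F_b],\qquad\text{where } b=a/2+c+\kappa.
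\end{equation}
In particular, $F_{c_0}\subseteq[F_{c_0},F_{c_0}]$, and $F_{c_0}$ generates $\g$.
\end{cor}

\begin{proof}
The first inclusion follows from \eqref{eq:perfect} and Lemma~\ref{lem:filt}(2). For the second, apply Lemma~\ref{lem:balance} to the composition of $\beta$ with the projection onto $\g/[F_b,F_b]$. For the last statement, note that $b=a$ if $a=c_0$, and $b<a$ if $a>c_0$.
\end{proof}

\section{Finite presentations}\label{sec:main}

We keep the notation of Section~\ref{subsec:filt}. Our aim is to show that the relations visible in a single $F_N$ determine $\g$ up to a central extension.

\begin{defn}[$N$-homomorphism]
Let $\h$ be a Lie superalgebra. An even linear map $\sigma\colon F_N\to\h$ is an \emph{$N$-homomorphism} if $[\sigma u,\sigma v]=\sigma[u,v]$ for all $u\in F_a$ and $v\in F_b$ with $a,b\ge0$ and $a+b\le N$.
\end{defn}

\begin{prop}\label{prop:extend}
There is an $N_0\ge c_0+2c$ with the following property. Suppose that $N\ge N_0$, that $\h$ has zero center, and that $\sigma\colon F_N\to\h$ is an $N$-homomorphism such that $\sigma(F_{c_0})$ generates $\h$. Then there is an $(N+1)$-homomorphism $\sigma'\colon F_{N+1}\to\h$ that agrees with $\sigma$ on $F_{N-2c}$.
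\end{prop}

We prove this in a series of lemmas. Fix $\sigma$ as in the proposition, and put
\[
T=N+1+2c+c_0,\qquad S=\lfloor7N/10\rfloor.
\]
We use finitely many inequalities, each of which holds once $N$ is large in terms of $n$, $m$ and $c$. These determine $N_0$.

For $u,v\in F_N$, write $\{u,v\}=[\sigma u,\sigma v]$. We also regard $\{\,\cdot\,\}$ as a linear map on $F_N\otimes F_N$. If $u_i\in F_{a_i}$ for $i=1,2,3$, and $a_i+a_j\le N$ for $i\ne j$, then the Jacobi identity in $\h$ gives
\begin{equation}\label{eq:jacobi}
\{u_1,[u_2,u_3]\}=\{[u_1,u_2],u_3\}+(-1)^{|u_1||u_2|}\{u_2,[u_1,u_3]\}.
\end{equation}
The sum $a_1+a_2+a_3$ is allowed to exceed $N$ here, and the argument depends on this.

\begin{lemma}\label{lem:local}
Suppose $u\in F_a$ and $v\in F_b$, where $a,b\le S$ and $a+b\le T$. Then $\{\delta_s^{4m}(u\otimes v)\}=0$ for all $s$.
\end{lemma}

\begin{proof}
Since $2S\ge T$, we may increase $a$ and $b$ and assume that $a+b=T$. Then $a\ge3N/10$, and so
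\begin{equation}\label{eq:room}
a/2+b\le T-3N/20.
\end{equation}
Put $\Phi(u_1\otimes u_2\otimes u_3)=\{[u_1,u_2],u_3\}$ and $a'=a+2c+m$. Fix $s$ and $v'\in F_{b+m}$, and define
\[
\psi(\xi)=\Phi\big((\delta_s^{23})^{3m}(\xi\otimes v')\big),\qquad\xi\in(\g\otimes\g)_{a'}.
\]
This makes sense because $a'+3m\le N$ and $b+4m\le N$. We claim that $\psi=0$.

By \eqref{eq:bracket-local}, the map $\psi$ is $m$-local. So, by Lemma~\ref{lem:balance}, it suffices to consider balanced $\xi$. For such $\xi$, applying a polynomial of degree $3m$ in the $x_s^{(i)}$ to $\xi\otimes v'$ gives an element of
\[
F_{a'/2+\kappa+3m}\otimes F_{a'/2+\kappa+3m}\otimes F_{b+4m}.
\]
By \eqref{eq:room} and the inequality $a\le S$, any two of these three indices have sum at most $N$. Thus, on this space, \eqref{eq:jacobi} gives
\[
\Phi(u_1\otimes u_2\otimes u_3)=\{u_1,[u_2,u_3]\}-(-1)^{|u_1||u_2|}\{u_2,[u_1,u_3]\}.
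\]
By \eqref{eq:bracket-local}, the first term on the right vanishes on multiples of $(\delta_s^{23})^m$, and the second vanishes on multiples of $(\delta_s^{13})^m$. The left side vanishes on multiples of $(\delta_s^{12})^m$. Now
\[
(\delta_s^{23})^{3m}=(\delta_s^{23})^m(\delta_s^{13}-\delta_s^{12})^{2m}
\]
is a sum of homogeneous multiples of $(\delta_s^{12})^m$ and of $(\delta_s^{13})^m(\delta_s^{23})^m$. This proves the claim.

To finish, we may assume that $u=pv_j$ with $p\in P_{\le a}$. For each $k$, define a linear map $\Lambda_k$ on the homogeneous polynomials of degree $4m$ in $y_0,y_1,y_2$ by
\[
\Lambda_k(y_0^{i_0}y_1^{i_1}y_2^{i_2})=\big\{[g_{jk},\,x_s^{i_1}D_{jk}(x_s^{i_0}p)],\ x_s^{i_2}v\big\}.
\]
It vanishes on multiples of $(y_0-y_1)^m$, since $D_{jk}$ has order less than $m$.

It also vanishes on multiples of $(y_1-y_2)^{3m}$. Indeed, if $i_0+i_1+i_2=m$, then its value on $(y_1-y_2)^{3m}y_0^{i_0}y_1^{i_1}y_2^{i_2}$ is $\psi(\xi)$, for
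\[
\xi=g_{jk}\otimes x_s^{i_1}D_{jk}(x_s^{i_0}p)\in(\g\otimes\g)_{a'},\qquad v'=x_s^{i_2}v.
\]
Hence $\Lambda_k((y_0-y_2)^{4m})=0$. By \eqref{eq:perfect}, the sum of these expressions over $k$ is $\{\delta_s^{4m}(u\otimes v)\}$.
\end{proof}

\begin{lemma}\label{lem:theta}
There is an even $4m$-local map $\theta\colon(\g\otimes\g)_T\to\h$ such that
\begin{equation}\label{eq:theta}
\theta(u\otimes v)=\{u,v\}\qquad\text{for } u\in F_a,\ v\in F_b,\ a,b\le S,\ a+b\le T.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=4m$. We first construct $\theta$ on $(\ff\otimes\ff)_T$. This space has a basis consisting of the tensors $x^\alpha v_i\otimes x^{\alpha'}v_j$ whose \emph{bidegree} $(a,b)=(|\alpha|+e,|\alpha'|+e)$ satisfies $a+b\le T$.

By a \emph{relation} we mean an element $\delta_s^\ell\eta$, where $\eta$ is a basis element of $(\ff\otimes\ff)_{T-\ell}$. If its term $(x_s^{(1)})^\ell\eta$ has bidegree $(a,b)$, then its other terms have bidegrees $(a-t,b+t)$ with $1\le t\le\ell$. We call $a$ the \emph{height} of the relation.

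On basis elements with $a,b\le S$, define $\theta$ by projecting to $\g\otimes\g$ and applying $\{\,\cdot\,\}$. By Lemma~\ref{lem:local}, $\theta$ kills every relation that involves only these basis elements.

Next we define $\theta$ on basis elements with $a>S$, by induction on $a$, so that it kills all relations of height $a$. Let $\zeta$ be such a basis element. Then $b<T-S$, and so $b+2\ell\le S$. Since $a-e>n\ell$, we can write $\zeta=(x_s^{(1)})^\ell\eta$ for some $s$. Put $q_s=(x_s^{(1)})^\ell-\delta_s^\ell$, and set $\theta(\zeta)=\theta(q_s\eta)$. The right side has already been defined.

We must check that this does not depend on $s$. Suppose that $\zeta=(x_s^{(1)}x_{s'}^{(1)})^\ell\eta'$ with $s\ne s'$. The element $\delta_{s'}^\ell q_s\eta'$ is a linear combination of relations of height less than $a$, in which all second degrees are at most $b+2\ell\le S$. These are killed by $\theta$, either by induction or by the previous paragraph on the case $a,b\le S$. Thus
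\[
\theta\big(q_s(x_{s'}^{(1)})^\ell\eta'\big)=\theta(q_sq_{s'}\eta'),
\]
and the right side is symmetric in $s$ and $s'$, as required.

We define $\theta$ on basis elements with $b>S$ in the same way, exchanging the two factors. Since $T+\ell<2S$, no relation involves both a basis element with $a>S$ and one with $b>S$. Hence $\theta$ kills all relations, that is, it is $\ell$-local.

The restriction of $\theta$ to $(\fr\otimes\ff)_T$ is $\ell$-local. It vanishes on balanced tensors, because $T/2+\kappa\le S$. So it is zero, by Lemma~\ref{lem:balance}, and the same holds for $(\ff\otimes\fr)_T$. These two subspaces span the kernel of the surjection $(\ff\otimes\ff)_T\to(\g\otimes\g)_T$, as one sees by choosing a basis of $\ff$ adapted to the filtration and to $\fr$. Therefore $\theta$ descends to $(\g\otimes\g)_T$.
\end{proof}

\begin{lemma}\label{lem:identities}
The map $\theta$ has the following properties.
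\begin{enumerate}
\item We have $\theta=\sigma\circ\beta$ on $(\g\otimes\g)_N$.
\item If $u_i\in F_{a_i}$ and $a_1+a_2+a_3\le T$, then
\[
\theta(u_1\otimes[u_2,u_3])=\theta([u_1,u_2]\otimes u_3)+(-1)^{|u_1||u_2|}\theta(u_2\otimes[u_1,u_3]).
\]
\item If $u\in F_a$ with $0\le a\le N/3$, and $\xi\in(\g\otimes\g)_{T-a}$, then $[\sigma u,\theta(\xi)]=\theta(u\otimes\beta(\xi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we show that both sides are $5m$-local and agree on balanced tensors. Lemma~\ref{lem:balance} then gives the result.

(1) Both sides are $4m$-local. They agree on balanced tensors by \eqref{eq:theta}, since $N/2+\kappa\le S$.

(2) Consider the term $\theta([u_1,u_2]\otimes u_3)$, as a map on $(\g\otimes\g\otimes\g)_T$. It vanishes on multiples of $(\delta_s^{12})^m$. For $i=1,2$, write
\[
\delta_s^{i3}=(x_s^{(i)}-y)+(y-x_s^{(3)}),
\]
where $y$ stands for multiplying the bracket $[u_1,u_2]$ by $x_s$. Each term in the binomial expansion of $(\delta_s^{i3})^{5m}$ is divisible by $(x_s^{(i)}-y)^m$ or by $(y-x_s^{(3)})^{4m}$. Terms of the first kind contribute zero because the bracket has order less than $m$ in each argument. Terms of the second kind contribute zero because $\theta$ is $4m$-local. So this map is $5m$-local, and the same argument applies to the other two terms.

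For a balanced tensor, we have $a_i+a_j\le2T/3+2\kappa\le S$. So, by \eqref{eq:theta}, the identity reduces to \eqref{eq:jacobi}.

(3) Both sides are $4m$-local in $\xi$. Let $\xi=u_1\otimes u_2$ be balanced for $T-a$, with $u_i\in F_{a_i}$. Then $a+a_i\le(T+a)/2+\kappa\le S$. Hence
\begin{align*}
[\sigma u,\theta(\xi)]&=[\sigma u,[\sigma u_1,\sigma u_2]]
=\{[u,u_1],u_2\}+(-1)^{|u||u_1|}\{u_1,[u,u_2]\}\\
&=\theta([u,u_1]\otimes u_2)+(-1)^{|u||u_1|}\theta(u_1\otimes[u,u_2]).
\end{align*}
By (2), this equals $\theta(u\otimes[u_1,u_2])$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Suppose $\xi\in(\g\otimes\g)_{N+1+2c}$ and $\beta(\xi)=0$. Since $N+1+2c=T-c_0$, Lemma~\ref{lem:identities}(3) shows that $\theta(\xi)$ commutes with $\sigma(F_{c_0})$. Thus $\theta(\xi)$ is central in $\h$, and hence zero. In view of \eqref{eq:surj}, we can therefore define an even linear map $\sigma'\colon F_{N+1}\to\h$ by
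\[
\sigma'(\beta(\xi))=\theta(\xi),\qquad\xi\in(\g\otimes\g)_{N+1+2c},\quad\beta(\xi)\in F_{N+1}.
\]
By \eqref{eq:surj} and Lemma~\ref{lem:identities}(1), it agrees with $\sigma$ on $F_{N-2c}$.

Let $u\in F_a$ and $v\in F_b$ with $a+b\le N+1$. By skew-supersymmetry, we may assume that $a\le b$. We have $\sigma'[u,v]=\theta(u\otimes v)$. If $b\le S$, then this equals $[\sigma'u,\sigma'v]$ by \eqref{eq:theta}, since $S\le N-2c$.

If $b>S$, then $a\le N/3$. Use \eqref{eq:surj} to write $v=\beta(\xi)$ with $\xi\in(\g\otimes\g)_{b+2c}$. Since $b+2c\le T-a$, Lemma~\ref{lem:identities}(3) gives
\[
[\sigma'u,\sigma'v]=[\sigma u,\theta(\xi)]=\theta(u\otimes v).
\]
So $\sigma'$ is an $(N+1)$-homomorphism.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a finitely generated commutative unital $\C$-algebra, and let $\g$ be a differentially perfect local Lie superalgebra over $A$. Then the universal central extension of $\g$ is finitely presented. Moreover, $\g$ is finitely presented if and only if $H_2(\g)$ is finite dimensional.
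\end{thm}

\begin{proof}
Let $N_0$ be as in Proposition~\ref{prop:extend}. Let $\tilde\g$ be the Lie superalgebra generated by the vector space $F_{N_0}$, subject to all relations
\[
\textstyle\sum_i[u_i,u_i']=w,\qquad u_i,u_i',w\in F_{N_0},
\]
that hold in $\g$. These relations form a finite-dimensional space, so $\tilde\g$ is finitely presented. The inclusions \eqref{eq:surj} for $c_0\le a\le N_0$ are among them. Hence $\tilde\g$ is perfect and is generated by the image of $F_{c_0}$. The natural homomorphism $\pi\colon\tilde\g\to\g$ is surjective by Corollary~\ref{cor:gen}.

The quotient $\h=\tilde\g/Z(\tilde\g)$ has zero center, by Lemma~\ref{lem:uce}(1), and the natural map $\sigma_{N_0}\colon F_{N_0}\to\h$ is an $N_0$-homomorphism. Proposition~\ref{prop:extend} gives $N$-homomorphisms $\sigma_N$, for all $N\ge N_0$, such that $\sigma_{N+1}$ and $\sigma_N$ agree on $F_{N-2c}$. They stabilize on each $F_a$, and their limit is a homomorphism $\sigma\colon\g\to\h$.

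The map $\sigma\circ\pi$ agrees with the projection $\tilde\g\to\h$ on the image of $F_{c_0}$, and hence everywhere. Thus $\ker\pi\subseteq Z(\tilde\g)$. So $\tilde\g$ is a finitely presented perfect central extension of $\g$, and the theorem follows from Lemma~\ref{lem:uce}.
\end{proof}

\section{Currents, vector fields and conformal superalgebras}

We now verify the hypotheses of Theorem~\ref{thm:main} for three classes of Lie superalgebras. Throughout this section, $A$ is a finitely generated supercommutative unital $\C$-algebra. Then $A_{\bar0}$ is finitely generated, and $A$ is a finitely generated $A_{\bar0}$-module. We apply Theorem~\ref{thm:main} over $A_{\bar0}$.

\begin{thm}\label{thm:linear}
Let $\g$ be a perfect Lie superalgebra over $A$ that is finitely generated as an $A$-module. Then the universal central extension of $\g$, viewed as a Lie superalgebra over $\C$, is finitely presented.
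\end{thm}

\begin{proof}
The bracket is $A_{\bar0}$-bilinear, so $\g$ is local. If $v=\sum_k[g_k,w_k]$, then $av=\sum_k[g_k,aw_k]$ for all $a\in A_{\bar0}$. Hence $\g$ is differentially perfect.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:linear} applies to $\mathfrak l\otimes A$ for every finite-dimensional perfect Lie superalgebra $\mathfrak l$, and so to toroidal Lie superalgebras. If $\Gamma$ is a finite group acting on $\mathfrak l$ and $A$, then $(\mathfrak l\otimes A)^\Gamma$ is a finitely generated $A^\Gamma$-module. So the theorem also applies to such an equivariant map superalgebra whenever it is perfect. For $\mathfrak l=\fsl_n$ and $A$ even, compare \cite{ZZ18,Zha}.
\end{rmk}

Recall that a \emph{Lie--Rinehart superalgebra} over $A$ is a Lie superalgebra and $A$-module $\g$, together with an $A$-linear homomorphism $\g\to\Der A$, such that
\[
[u,aw]=u(a)w+(-1)^{|u||a|}a[u,w],\qquad u,w\in\g,\ a\in A.
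\]
We say that it has \emph{no fixed points} if the elements $u(f)$, for $u\in\g_{\bar0}$ and $f\in A_{\bar0}$, generate the unit ideal of $A_{\bar0}$.

\begin{thm}\label{thm:algebroid}
Let $\g$ be a Lie--Rinehart superalgebra over $A$ that is finitely generated as an $A$-module and has no fixed points. Then $\g$ is perfect, and its universal central extension is finitely presented.
\end{thm}

\begin{proof}
Each $\ad u$ has order at most one, so $\g$ is local. For $u\in\g_{\bar0}$, $w\in\g$ and $f,a\in A_{\bar0}$, we have
\[
[u,faw]-[fu,aw]=a\big(u(f)w+w(f)u\big).
\]
Hence $u(f)w+w(f)u\in\g^\dagger$. Taking $w=bu$ shows that $u(f)bu\in\g^\dagger$ for all $b\in A$. Therefore
\[
u(f)^2w=u(f)\big(u(f)w+w(f)u\big)-u(f)w(f)u\in\g^\dagger.
\]
Since the $u(f)$ generate the unit ideal, so do their squares. Thus $\g^\dagger=\g$.
\end{proof}

\begin{cor}\label{cor:vect}
The Lie algebra of regular vector fields on a smooth irreducible complex affine variety is finitely presented.
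\end{cor}

\begin{proof}
We may assume that the variety has positive dimension. Then every point has a nonzero tangent vector, which extends to a vector field. So Theorem~\ref{thm:algebroid} applies. By the theorem of Hennion and Kapranov \cite{HK23}, the cohomology with trivial coefficients of the Lie algebra of vector fields on a smooth affine variety is finite dimensional in each degree. In particular, $H_2$ is finite dimensional. Now use Lemma~\ref{lem:uce}(3).
\end{proof}

Let $R$ be a Lie conformal superalgebra, with products $r_{(j)}s$ for $j\ge0$, and let $d$ be an even derivation of $A$. As in \cite{Kac98,KLP09}, the space
\[
\cL(R,A)=(R\otimes A)/(\partial\otimes1+1\otimes d)(R\otimes A)
\]
is a Lie superalgebra, with bracket
\[
[r\otimes a,s\otimes b]=(-1)^{|a||s|}\sum_{j\ge0}\frac1{j!}\,r_{(j)}s\otimes d^j(a)b.
\]
We call $R$ \emph{perfect} if it is spanned by the products $r_{(j)}s$. The finite simple Lie conformal superalgebras, classified in \cite{FK02}, are perfect and free of finite rank over $\C[\partial]$. They include the families $W_N$, $S_{N,a}$ and $K_N$ ($N\ne4$), as well as $K_4'$ and $CK_6$. The corresponding $\cL(R,A)$ are superconformal algebras with coefficients in $(A,d)$; compare \cite{MZZ26}.

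\begin{thm}\label{thm:conformal}
Suppose that $R$ is free of finite rank over $\C[\partial]$, and that one of the following holds.
\begin{enumerate}
\item The products $r_{(0)}s$ generate $R$ as a $\C[\partial]$-module.
\item $R$ is perfect, and $d(A_{\bar0})$ generates the unit ideal of $A$.
\end{enumerate}
Then $\cL(R,A)$ is perfect, and its universal central extension is finitely presented.
\end{thm}

\begin{proof}
Write $R=\C[\partial]\otimes V$, with $V$ finite dimensional and $\Z_2$-graded. Then $\cL(R,A)\cong V\otimes A$, where $\partial^iv\otimes a$ corresponds to $v\otimes(-d)^i(a)$. We let $A_{\bar0}$ act on the second factor of $V\otimes A$. The formula for the bracket shows that $\cL(R,A)$ is local. Furthermore, for all $r\in R$ and $b\in A$, the map
\[
E_{r,b}\colon A_{\bar0}\to\cL(R,A),\qquad a\mapsto r\otimes ba,
\]
is a differential operator.

Let $R^\dagger$ be the set of $r\in R$ such that $E_{r,b}$ is inner for all $b\in A$. It suffices to prove that $R^\dagger=R$. Since
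\[
E_{\partial r,b}=-E_{r,d(b)}-E_{r,b}\circ d,
\]
the set $R^\dagger$ is a $\C[\partial]$-submodule. It contains each $r_{(0)}s$, because $E_{r_{(0)}s,b}(a)=[r\otimes1,E_{s,b}(a)]$. This settles case (1).

In case (2), fix $r,s\in R$. We show that $r_{(j)}s\in R^\dagger$ by descending induction on $j$, noting that $r_{(j)}s=0$ for large $j$. For $f\in A_{\bar0}$, we have
\[
\sum_{i=0}^j(-1)^i\binom ji[r\otimes f^{j-i},s\otimes f^iba]=\sum_{l\ge0}r_{(l)}s\otimes c_lba,
\qquad
c_l=\frac1{l!}\sum_{i=0}^j(-1)^i\binom ji d^l(f^{j-i})f^i.
\]
The element $l!\,c_l$ is obtained from $(f\otimes1-1\otimes f)^j$ by applying $d^l\otimes1$ and then multiplying the two factors. Hence $c_l=0$ for $l<j$, and $c_j=d(f)^j$.

As a function of $a$, the left side is inner. So are the terms with $l>j$, by induction. Thus $E_{r_{(j)}s,\,d(f)^jb}$ is inner for all $f$ and $b$. The elements $d(f)^j$ generate the unit ideal, and so $r_{(j)}s\in R^\dagger$.
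\end{proof}

\section{Superconformal algebras}\label{sec:super}

Let $W$ be the Witt algebra, with basis $\{e_i\mid i\in\Z\}$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$. Let $W_+$ be the span of the $e_i$ with $i>0$.

\begin{defn}[Superconformal algebra]
A \emph{superconformal algebra} is a simple $\Z$-graded Lie superalgebra $\fs=\bigoplus_{i\in\Z}\fs_i$ such that $\sup_i\dim\fs_i<\infty$ and $\fs_{\bar0}$ contains a copy of $W$, with $e_i\in\fs_{qi}$ for some fixed integer $q\ge1$.
\end{defn}

The integer $q$ allows for the Neveu--Schwarz and other twisted gradings. For the rest of the paper, we fix a superconformal algebra $\fs$, and put $\mu=\sup_i\dim\fs_i$.

For $\alpha,\lambda\in\C$, let $T_{\alpha,\lambda}$ be the $W$-module with basis $\{w_j\mid j\in\Z\}$ and action $e_iw_j=(j+\alpha+\lambda i)w_{i+j}$. Let $T^+_{\alpha,\lambda}$ be the graded $W_+$-submodule spanned by the $w_j$ with $j\ge0$. We need two known results.
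\begin{itemize}
\item[(A)] A nontrivial simple weight $W$-module with bounded weight multiplicities is a subquotient of codimension at most one of some $T_{\alpha,\lambda}$. See \cite{Mat92}.
\item[(B)] A tensor product of finitely many modules of the form $T^+_{\alpha,\lambda}$ satisfies the ascending chain condition on graded $W_+$-submodules. See \cite{FKK22}.
\end{itemize}

\begin{lemma}\label{lem:length}
The graded $W_+$-module $\fs_{>0}$ has a finite filtration whose quotients are trivial and one dimensional, or of the form $T^+_{\alpha,\lambda}$.
\end{lemma}

\begin{proof}
Let $M$ be a graded subquotient of the $W$-module $\fs$ that is simple as a graded module. It is concentrated in one residue class of degrees modulo $q$. The operator acting on $M_i$ by $e_0-i/q$ commutes with $W$, so it is a scalar. Hence $M$ is a simple weight module.

By (A), either $M$ is trivial, or $\dim M_i=1$ for all but at most one $i$ in the residue class. In the second case, $M_{\ge i}$ is isomorphic to some $T^+_{\alpha,\lambda}$ for large $i$. In particular, a chain of graded submodules of $\fs$ has at most $q\mu$ nontrivial simple quotients. It remains to bound the number of trivial ones.

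For $\nu\in\C$, let $\fs^\nu$ be the generalized $\nu$-eigenspace of $\ad e_0$. For $t\in\C$, the sum $\fs[t]$ of the spaces $\fs_i^\nu$ with $i-q\nu=t$ is a graded $W$-submodule, and $[\fs[t],\fs[t']]\subseteq\fs[t+t']$. Let $\Sigma$ be the set of $t$ such that $\fs[t]$ has a nonzero component with $\nu\ne0$. Each such $\fs[t]$ has a nontrivial simple subquotient, so $\Sigma$ is finite.

The sum of the spaces $\fs^\nu$ and $[\fs^\nu,\fs^{-\nu}]$, over all $\nu\ne0$, is an ideal containing $e_1$. So it equals $\fs$. Therefore
\[
\fs^0=\sum_{\nu\ne0}[\fs^\nu,\fs^{-\nu}]\subseteq\sum_{i\in(\Sigma+\Sigma)\cap\Z}\fs_i,
\]
and $\fs^0$ is finite dimensional. Thus a chain of graded submodules has at most $\dim\fs^0$ trivial simple quotients.

Every nonzero graded module has a simple graded subquotient. It follows that $\fs$ has a finite graded composition series. Intersecting it with $\fs_{>0}$ and refining gives the required filtration.
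\end{proof}

\begin{lemma}\label{lem:homology}
For all $p\ge0$, the spaces $H_p(\fs_{>0})$ and $H_p(\fs_{<0})$ are finite dimensional.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:length} and (B), the module $\fs_{>0}^{\otimes p}$ satisfies the ascending chain condition on graded $W_+$-submodules. The Chevalley--Eilenberg complex shows that $H_p(\fs_{>0})$ is a graded subquotient of it. Since $W_+\subseteq\fs_{>0}$, the action of $W_+$ on this subquotient is trivial. Hence it is finite dimensional. For $\fs_{<0}$, reverse the grading and replace $e_i$ by $-e_{-i}$.
\end{proof}

Recall that $\fs$ is of \emph{type $FP_\infty$} if the trivial module has a resolution by finitely generated free $U(\fs)$-modules.

\begin{thm}\label{thm:super}
Every superconformal algebra is finitely presented and of type $FP_\infty$. Its universal central extension is also finitely presented.
\end{thm}

\begin{proof}
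Filter $\fs$ by setting $F_0\fs=0$ and $F_a\fs=\bigoplus_{|i|\le a}\fs_i$ for $a\ge1$. Then $[F_a\fs,F_b\fs]\subseteq F_{a+b}\fs$, and
\[
\gr\fs\cong\fs_{>0}\times\fs_{<0}\times\mathfrak a,
\]
where $\mathfrak a$ is the superspace $\fs_0$ with zero bracket, placed in degree one. This Lie superalgebra is positively graded. By Lemma~\ref{lem:homology} and the K\"unneth formula, each $H_p(\gr\fs)$ is finite dimensional.

For a positively graded Lie superalgebra, $H_1$ and $H_2$ count minimal generators and relations. So $\gr\fs$ has a finite homogeneous presentation. Lift the generators to $\fs$, and add terms of lower degree to the relations so that they hold in $\fs$. Let $\fs'$ be the filtered Lie superalgebra with the resulting presentation. We have surjections $\gr\fs\to\gr\fs'\to\gr\fs$ whose composition is the identity. Hence $\fs'\cong\fs$, and $\fs$ is finitely presented. The statement about $\hat\fs$ follows from Lemma~\ref{lem:uce}(2).

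By the PBW Theorem, $\gr U(\fs)=U(\gr\fs)$. The minimal graded free resolution of $\C$ over this connected graded algebra has rank $\dim H_p(\gr\fs)<\infty$ in homological degree $p$. It lifts, one step at a time, to a free resolution over $U(\fs)$ with the same ranks. Indeed, let $M$ be a module with an exhaustive nonnegative filtration. A surjection from a graded free module onto $\gr M$ lifts to a surjection from a filtered free module onto $M$. The associated graded of the new kernel is the old kernel, so the construction can be repeated.
\end{proof}

\end{document}
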